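\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1][Proof]{\par\medskip\noindent\textit{#1}.\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }
\newcommand{\done}{\ $\square$\par\medskip}

\begin{document}

\begin{center}
{\Large Counting the forbidden root patterns\\[3pt] of shift systems and interval maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} The shift on $N$ symbols is known to have forbidden root patterns, that is, minimal order patterns missing from all orbits, of every length $L\geq N+2$. We give an exact formula for their number, for all $N$ and $L$ and for both one-sided and two-sided shifts. This number is asymptotic to $2N^{L-1}$. For a signed shift with $s$ changes of slope it is asymptotic to $2^{1-s}N^{L-1}$. In particular the logistic map has about $2^{L-1}$ root patterns of length $L$, where the known lower bound was $L$. Finally, for every piecewise monotone interval map of positive entropy, the number of root patterns grows exponentially at the rate given by the topological entropy, along a suitable arithmetic progression of lengths.

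\medskip
\noindent Order patterns. Shift maps. Lyndon words. Topological entropy.

\section{Introduction}

A finite piece of an orbit of an interval map can be recorded by the relative order of its points. If the map is piecewise monotone, only exponentially many of the $L!$ orders of $L$ points occur \cite{BKP}, and the others are called forbidden. A pattern that contains a forbidden one at consecutive times is again forbidden. All restrictions therefore come from the minimal forbidden patterns, which are called \textit{root} patterns in \cite{AEK} and \textit{basic} patterns in \cite{EL}. We ask how many of them there are.

Amig\'o, Elizalde and Kennel \cite{AEK} proved that the shift on $N$ symbols has no forbidden pattern of length at most $N+1$, and has root patterns of every length $L\geq N+2$. Elizalde \cite{Eli} characterized and counted the allowed patterns, and showed that there are exactly six root patterns of length $N+2$. He also listed the enumeration of the root patterns of a given map among the natural problems of the subject. The allowed patterns of signed shifts were studied by Amig\'o \cite{Ami}, Archer \cite{Arc}, and Elizalde and Moore \cite{EM}. The last paper also counts them for the negative shift, and finds its four shortest forbidden patterns. For the logistic map, Elizalde and Liu \cite{EL} obtained at least $L$ root patterns of length $L\geq4$. They expected a much faster growth, and asked which maps have infinitely many root patterns. We know of no earlier exponential lower bound for any of these maps.

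We answer the counting question at three levels of generality. For the shift on $N$ symbols we determine the number $r_N(L)$ of root patterns exactly (Proposition 3), and deduce that
\[
r_N(L)=2N^{L-1}+2(N-4)\frac{N^{L-2}}{L}+O(N^LL^{-3/2}).
\]
For a signed shift with $s$ changes of slope, the number is asymptotic to $2^{1-s}N^{L-1}$ (Proposition 2). For any piecewise monotone map with entropy $h>0$, it is $e^{(h+o(1))L}$ along an arithmetic progression of lengths, which consists of all lengths in the mixing case (Proposition 1). So every such map has infinitely many root patterns. Two limitations should be stated. The exact formula contains a finite sum over Lyndon words, which we estimate but do not evaluate in closed form. For general signed shifts our count is only asymptotic.

One mechanism underlies the three results. Take an orbit that returns next to its initial point, and exchange the initial point with the returning one. The last step of the orbit now has the wrong orientation, but the error disappears if either the first or the last point is deleted.

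Sect. 2 relates patterns to words. Sect. 3 treats general interval maps and Sect. 4 signed shifts. The exact formulas for one-sided and two-sided shifts are proved in Sect. 5 and Sect. 6, which do not depend on Sect. 3 or Sect. 4.

\section{Shift systems and compatible words}

An \textit{order pattern} $\pi$ of length $L$ is a linear order $\prec$ on $\{1,\dots,L\}$. It is \textit{allowed} for a map $f$ if it has a \textit{realization}, meaning distinct points $x_1,\dots,x_L$ with $x_{i+1}=f(x_i)$ such that $x_i<x_j$ exactly when $i\prec j$. Otherwise it is \textit{forbidden}. Throughout, $\pi'$, $\pi''$ and $\tau$ are the restrictions of $\pi$ to
\[
\{1,\dots,L-1\},\qquad\{2,\dots,L\},\qquad\{2,\dots,L-1\},
\]
respectively. A forbidden $\pi$ is a \textit{root pattern} if $\pi'$ and $\pi''$ are allowed. We write $r_f(L)$ for the number of root patterns of length $L$. The indices $1,\dots,L-1$ are the \textit{sources} of $\pi$, and $i+1$ is the \textit{successor} of $i$.

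Let $N\geq2$, $\Omega=\{0,\dots,N-1\}$ and $\sigma\in\{+1,-1\}^\Omega$. Let $g_a$ be the affine map of slope $\sigma_a/N$ from $[0,1]$ onto the \textit{lap} $[a/N,(a+1)/N]$. For a word $p=p_1\cdots p_d$ put $g_p=g_{p_1}\circ\dots\circ g_{p_d}$. The \textit{signed shift} $S_\sigma$ is the map of $[0,1]$ with inverse branches $g_a$. At the \textit{cuts} $1/N,\dots,(N-1)/N$ it is continuous from the right. It has the same allowed patterns as its version on sequences \cite[Sect.~2]{EM}. Taking all signs positive gives the one-sided shift. Taking $\sigma=(+1,-1)$ gives the tent map, whose patterns are those of the logistic map $4x(1-x)$ \cite{AEK}.

Every realization has the form
\begin{equation}\label{back}
x_L=x,\qquad x_i=g_{w_i}(x_{i+1})\quad(i<L)
\end{equation}
for a word $w\in\Omega^{L-1}$, and after a small perturbation we may assume $0<x<1$. We then say that the pair $(w,\pi)$ is \textit{realized} by $x$. In this case $w$ is \textit{compatible} with $\pi$, in the following sense.
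\begin{quote}
For sources $i\prec j$ we have $w_i\leq w_j$. If $w_i=w_j=a$, then $i+1\prec j+1$ when $\sigma_a=+1$, and $j+1\prec i+1$ when $\sigma_a=-1$.
\end{quote}
A compatible pair that is not realized is called \textit{degenerate}.

Compatible words are essentially the segmentations of \cite{Arc,EM}. The next lemma is a form of the characterization in \cite{EM}, and we include a short proof. A word is \textit{primitive} if it is not a proper power.

\head{Lemma 1.} Let $w\in\Omega^{L-1}$, and let $z_i$ be the fixed point of $g_{w_i\cdots w_{L-1}}$. For a pattern $\pi$ compatible with $w$, put
\[
\zeta^-=\max(\{0\}\cup\{z_i:i\prec L\}),\qquad \zeta^+=\min(\{1\}\cup\{z_j:L\prec j\}).
\]
(a) The pattern $\pi$ is determined by $w$ and the set $\{i:i\prec L\}$, and $\zeta^-\leq\zeta^+$.

\noindent(b) The pair $(w,\pi)$ is realized by $x$ if and only if $\zeta^-<x<\zeta^+$. If the pair is degenerate, then $\zeta=\zeta^-=\zeta^+$ is either $0$, or $1$, or the fixed point of $g_p$ for a primitive word $p$ such that $w$ ends in $pp$.

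\noindent(c) Each value of $\zeta^-$ occurs for at most four patterns. Hence $w$ is compatible with at most $4L$ patterns.

\pf (a) Compatibility either decides the comparison of two sources or reduces it to that of their successors. This proves the first assertion.

Choose $y_1,\dots,y_L\in(0,1)$ with pattern $\pi$. By compatibility there are disjoint closed intervals $J_0<\dots<J_{N-1}$ in $[0,1]$ and homeomorphisms $G_a:[0,1]\to J_a$, of direction $\sigma_a$, with $G_{w_i}(y_{i+1})=y_i$. Let $i\prec L\prec j$, and let $p,q$ be the suffixes of $w$ starting at $i,j$. Since $G_p(y_L)<y_L<G_q(y_L)$, the map $G_p$ has a fixed point below $y_L$ and $G_q$ has one above. These lie in the intervals $G_u[0,1]$, where $u$ runs through the prefixes of $p^\infty$ and $q^\infty$, respectively. For words $u$ of a given length, the intervals $G_u[0,1]$ are disjoint and ordered like the intervals $g_u[0,1]$. Hence $z_i\leq z_j$.

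(b) In (\ref{back}) we have $x_i<x$ if and only if $z_i<x$. With (a), this gives the first assertion. An orbit that meets a cut stays in $\{0,1\}$ afterwards, so periodic orbits avoid the cuts. Therefore $z_i=z_j$ only if the two suffixes are powers of the same primitive word. This gives the second assertion.

(c) Only the indices with $z_i=\zeta^-$ remain to be compared with $L$. They are of the form $t_j=L-jd$, $1\leq j\leq c$, where $d$ is the length of a primitive suffix. Put $t_0=L$. The map $t_j\mapsto t_{j+1}$ preserves or reverses $\prec$. If it preserves $\prec$, then $t_0,t_1,\dots$ is monotone. If it reverses $\prec$, say with $t_0\prec t_1$, then the even and odd subsequences are monotone in opposite directions and $t_{2j}\prec t_{2j+1}$. In both cases the comparisons of $t_0$ with $t_1$ and $t_2$ determine its comparisons with all $t_j$.\done

A \textit{cyclic pattern} of length $m$ is a linear order on $\mathbb Z/m\mathbb Z$. Its compatibility with $v\in\Omega^m$ is defined by the same rule, with every index a source. If $v$ is primitive, the rule decides every comparison in finitely many steps. So exactly one cyclic pattern is compatible with $v$, namely that of the periodic orbit with itinerary $v^\infty$ (compare \cite{AE}).

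\section{Forbidden root patterns and entropy}

Let $f$ be a piecewise monotone map of a compact interval. Its laps $I_a=(c_{a-1},c_a)$, $1\leq a\leq\ell$, are the maximal open intervals on which it is continuous and strictly monotone. Compatibility refers here to the directions of $f$ on these laps.

For a word $w$ of length $k$, let $\langle w\rangle$ be the open interval of points $x$ with $f^{i-1}(x)\in I_{w_i}$ for $1\leq i\leq k$. Call $w$ \textit{admissible} if $\langle w\rangle\neq\varnothing$. The topological entropy $h$ of $f$ is the exponential growth rate of the number of admissible words. Let $X_f$ be the space of two-sided sequences all of whose factors are admissible, and let $T$ be the shift on it.

We use two known theorems. First, the number of allowed patterns of length $L$ is $e^{(h+o(1))L}$ \cite{BKP}. Second, if $h>0$, then $X_f$ has at least one and only finitely many ergodic measures of entropy $h$, and each is Bernoulli up to a period $P$ (Hofbauer \cite{Hof}; in this form, \cite[Lemma 2 and Theorem 1]{Buz}). This means that, up to a null set, $X_f$ splits into $P$ sets permuted cyclically by $T$, on each of which $T^P$ is Bernoulli. A mixing measure has $P=1$.

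\head{Proposition 1.} Let $f$ be piecewise monotone with entropy $h>0$, and let $P$ be the period of an ergodic measure of maximal entropy on $X_f$. Then $r_f(L)\leq e^{(h+o(1))L}$, and
\[
\lim_{\substack{L\to\infty\\ L\equiv2\ (\mathrm{mod}\ P)}}\frac1L\log r_f(L)=h.
\]
In particular, $\frac1L\log\sum_{n\leq L}r_f(n)\to h$.

\medskip
Let $\mu$ be the measure in the statement. For all but countably many futures $\omega_1\omega_2\cdots$, the intervals $\langle\omega_1\cdots\omega_k\rangle$ shrink to a point that belongs to all of them. Indeed, the exceptions come from disjoint nondegenerate intervals or from the countably many endpoints. Since $h>0$, the law of the future has no atoms. Thus almost every $\omega$ is the itinerary of a nonperiodic orbit $(x_i)_{i\in\mathbb Z}$. The function $q(x)=\mu(x_1\leq x)$ is continuous, and $q(x_1)$ is uniform on $[0,1]$. Almost surely the numbers $q(x_i)$ are distinct and ordered like the $x_i$.

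The difficulty is that a pattern may have realizations with quite different itineraries. Call a pattern of length $n$ \textit{safe} if there are $i,j<n$ with $i\prec1\prec j$ such that, in every realization, the $i$th and $j$th points lie in a common lap. The direction of $f$ on that lap is the same in all realizations, because the pattern also compares $i+1$ with $j+1$.

\head{Lemma 2.} With positive probability, the pattern of $x_1,\dots,x_n$ is safe for some $n$.

\pf Let $Q$ be the finite set of numbers $\tilde\mu(\omega_1\leq a)$, where $0\leq a\leq\ell$ and $\tilde\mu$ is ergodic of entropy $h$. Choose $0<\alpha<\beta<1$ with $[\alpha,\beta]\cap Q=\varnothing$. Fix an orbit such that, for every $k$, the vectors $(q(x_i),\dots,q(x_{i+k-1}))$, $i\geq1$, visit every open set of positive probability. Almost every orbit has this property.

We claim that for all large $n$, in every realization $y_1,\dots,y_n$ of the pattern of $x_1,\dots,x_n$, the points $y_i$ with $q(x_i)\in[\alpha,\beta]$ lie in one lap. The lemma follows, because $\alpha<q(x_1)<\beta$ has positive probability.

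Suppose the claim fails for infinitely many $n$. For an offending realization put
\[
\theta_b^{(n)}=\max(\{0\}\cup\{q(x_i):i\leq n,\ y_i\leq c_b\}),\qquad 0\leq b\leq\ell.
\]
Then $q(x_i)<\theta_b^{(n)}$ implies $y_i<c_b$, and $q(x_i)>\theta_b^{(n)}$ implies $y_i>c_b$. Moreover $\theta_a^{(n)}\in[\alpha,\beta]$ for some $a$. Along a subsequence these numbers converge to $0=\theta_0\leq\dots\leq\theta_\ell=1$, with some $\theta_a\in[\alpha,\beta]$.

Define a new stationary ergodic process on $(X_f,\mu)$ by setting $\kappa_i=b$ when $\theta_{b-1}<q(x_i)<\theta_b$. Suppose that a word $\kappa_1\cdots\kappa_k$ and a pattern of $x_1,\dots,x_k$ occur together with positive probability. Then they occur together at some place on the fixed orbit. For large $n$ in the subsequence, the corresponding points $y_i$ have this word as itinerary and realize this pattern. So the word is admissible, and it is compatible with the pattern.

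It follows that the law of $\kappa$ is carried by $X_f$. Also, by Lemma 1(c), the word $\kappa_1\cdots\kappa_k$ determines the pattern of $x_1,\dots,x_k$ up to $4k$ choices. The pattern in turn determines $\omega_1\cdots\omega_k$ up to $(k+1)^\ell$ choices, since the letters are nondecreasing in the order of the points. Hence $\kappa$ has entropy at least $h$, and so exactly $h$. But then $\theta_a=\mu(\kappa_1\leq a)\in Q$, a contradiction.\done

\pf[Proof of Proposition 1] A root pattern is one of the $L$ extensions of an allowed pattern of length $L-1$. This gives the upper bound. For the lower bound we first produce periodic orbits, by a closing argument in the spirit of Katok \cite{Kat}.

The interval
\[
H(\omega)=\bigcap_{k\geq1}f^k\langle\omega_{1-k}\cdots\omega_0\rangle
\]
contains $x_1$ and depends only on the past $(\omega_i)_{i\leq0}$. By the ergodic theorem, the conditional probability of $\omega_1\cdots\omega_k$ given the past is almost surely $e^{-(h+o(1))k}$. So the conditional law of $x_1$ has no atoms, and $x_1$ is almost surely interior to $H(\omega)$. The pattern of the first $n$ points of an orbit is also constant near almost every initial point. By Lemma 2 and countability, there are a safe pattern $\rho$, of length $n$, and an open interval $V$ such that every orbit starting in $V$ begins with $\rho$ and
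\[
B=\{\omega:x_1\in V\subset H(\omega)\}
\]
has positive measure. Since $\mu$ is Bernoulli up to the period $P$, there is $c>0$ with $\mu(B\cap T^{-k}B)\geq c$ for all large multiples $k$ of $P$.

Fix $0<\varepsilon<h/2$. For $\omega\in B\cap T^{-k}B$ and $w=\omega_1\cdots\omega_k$ we have $f^k\langle w\rangle\supset V$. Outside a set of measure $o(1)$, the closure of $\langle w\rangle$ lies in $V$. By the Shannon--McMillan--Breiman theorem, outside such a set the word $w$ also has probability at most $e^{-(h-\varepsilon)k}$. Only $e^{(h/2+o(1))k}$ admissible words are not primitive. So there are at least $\frac c2e^{(h-\varepsilon)k}$ primitive words $w$ of length $k>n$ with
\[
\overline{\langle w\rangle}\subset V\subset f^k\langle w\rangle.
\]

For such a word, $f^k(y)-y$ takes both signs on $\langle w\rangle$. Each sign therefore occurs arbitrarily close to a fixed point of $f^k$ in $\langle w\rangle$. All these fixed points have the same cyclic pattern, because $w$ is primitive. We obtain two orbits $y_1,\dots,y_{k+2}$ and $\tilde y_1,\dots,\tilde y_{k+2}$, in each of which $1$ and $k+1$ are adjacent. Their patterns on $\{1,\dots,k+1\}$ differ only in the order of these two indices.

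Let $\pi$ be the pattern of $y$ with $1$ and $k+1$ exchanged. Then $\tilde y$ realizes $\pi'$ and $y$ realizes $\pi''$. The pattern $\pi$ begins with $\rho$. So in a realization of $\pi$, the points with indices $1$ and $k+1$ would lie in one lap, with the same direction as the lap of $y_1$ and $y_{k+1}$. This is impossible, since we have reversed their order but not that of their successors. Thus $\pi$ is a root pattern of length $k+2$. It determines $w$ up to $(k+1)^\ell$ choices, and the result follows.\done

\head{Example 1.} The congruence cannot be dropped. Let $f(x)=x+1$ on $[0,3)$ and $f(x)=2x\bmod1$ on $[3,4]$, so that $h=\frac14\log2$. We show that $r_f(L)=0$ for $L\equiv3\pmod4$, $L\geq7$.

Orbits with six distinct points run cyclically through the bands $[b,b+1)$, $0\leq b\leq3$, and their patterns determine the bands. Suppose that $\pi'$ and $\pi''$ are allowed. The indices $1$ and $L$ are two bands apart, so $\pi$ is determined by $\pi'$ and $\pi''$. If $1$ is not in band $3$, prepend $x_2-1$ to a realization of $\pi''$. Otherwise $L-1$ is in band $0$, and we append $x_{L-1}+1$ to a realization of $\pi'$. In the first case each comparison of $1$ with $1+4j$ repeats that of $2$ with $2+4j\leq L-1$, as it does in $\pi'$. The second case is symmetric. So $\pi$ is allowed.\done

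\section{Root patterns and signed shifts}

For signed shifts the construction of Sect. 3, with more freedom for the last point, accounts for almost all root patterns.

\head{Proposition 2.} Let $s$ be the number of indices $a$ with $\sigma_a\neq\sigma_{a+1}$. For every $\varepsilon>0$, the number of root patterns of length $L$ of $S_\sigma$ is
\[
\bigl(2^{1-s}+O(L^{-1+\varepsilon})\bigr)N^{L-1}.
\]

Fix $0<\eta<1/2$, and choose $k$ so that $\delta=N^{-k}$ is of order $L^{-1+\eta}$. Call a set \textit{negligible} if it has $O(L\delta^2N^L)=O(L^{-1+2\eta}N^L)$ elements. The \textit{cells} are the intervals $g_u(0,1)$, $u\in\Omega^k$. A word is \textit{rich} if it contains every $u\in\Omega^k$ as a factor, so that an orbit with a rich itinerary meets every cell.

Among the words of length $L-O(1)$, the proportion that are not rich is at most $N^k(1-\delta)^{L/(2k)}$. This is smaller than any power of $L$, and so is the proportion that are not primitive. By Lemma 1(c), we may discard all patterns that arise from such words after $O(1)$ changes of letters or insertions of indices.

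Let $Z$ consist of $0$, $1$, the cuts and the fixed points of the maps $g_a$. A point is \textit{near} $Z$ if it is within $O(\delta)$ of $Z$. Images of points near $Z$ are near $Z$.

\head{Lemma 3.} Let $k\geq2$, and let $Y$ be a finite set of points interior to the laps, with distinct images, that meets every cell. Exactly $2^s$ labelings of $Y$ by letters are compatible with the orders of $Y$ and of its image. At each cut where the slope changes, one of the two adjacent points of $Y$, the \textit{turning point}, may take either of the two neighboring letters. Every other point takes the letter of its lap.

\pf List the images of the points of $Y$, taken from left to right. Within lap $a$, which contains at least two points, the list is monotone with direction $\sigma_a$. At a cut between equal slopes it makes one step in the opposite direction. At a cut between different slopes it has a local extremum at one of the two adjacent points, which is the turning point.

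A compatible labeling divides the list into $N$ possibly empty blocks, the $a$th being monotone with direction $\sigma_a$. By induction on $a$, the blocks $0,\dots,a$ cannot extend past the right end of lap $a$, or past the turning point if there is one at that cut. Otherwise block $a$ would contain a step in the wrong direction. The same induction from the right shows that only the stated labelings are possible. All of them are compatible.\done

\head{Lemma 4.} (a) The patterns of length $L-1$ having a realization whose first and last points are both near $Z$ form a negligible set.

\noindent(b) Assign to each $\zeta\in[0,1]$ a set of $O(k^s)$ words of length $k$. The degenerate pairs of length $L$ or $L-1$ whose word begins with a word assigned to their point $\zeta$ form a negligible set.

\pf (a) There are $O(1)$ choices for the first $k$ letters. By Lemma 1(b), a given word yields at most $O(1)+\#\{i:z_i\text{ near }Z\}$ such patterns. For $k<i<L-k$, the condition on $z_i$ restricts $w_i\cdots w_{i+k-1}$ to $O(1)$ words. The total is $O(\delta N^L(L\delta+k))$.

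(b) Apply Lemma 1(b) and (c). The values $\zeta=0,1$ contribute $O(k^s\delta N^L)$. The words ending in a square $pp$ with $|p|=d\leq L/3$ contribute $O(N^dk^sN^{L-2d-k})$, and the sum over $d$ is again $O(k^s\delta N^L)$. Longer squares contribute $O(N^{2L/3})$.\done

\pf[Proof of Proposition 2] Put $m=L-2$. For a primitive $v\in\Omega^m$, let $\xi_1,\dots,\xi_m$ be the periodic orbit with itinerary $v^\infty$. Its \textit{gaps} are the intervals between consecutive points. A \textit{triple} $(v,G,G')$ consists of such a word, a gap $G$ that has $\xi_1$ as an endpoint and lies in one lap, and a gap $G'\subset S_\sigma(G)$.

The pattern $\Psi(v,G,G')$ is defined as follows. Put the indices $2,\dots,m,L-1$ at $\xi_2,\dots,\xi_m,\xi_1$. Put $L$ in $G'$. Then put $1$ immediately next to $L-1$, on the side of $G$.

\step{Step 1. There are $2N^{L-1}+O(\delta N^L)$ triples, and $O(\delta N^L)$ of them have $G$ near $Z$.} Consider an orbit that meets every cell, so that its gaps have length at most $2\delta$. The images of the gaps in one lap tile an interval which omits only points near $0$ or $1$. Each pair $(G,G')$ gives two triples, one for each endpoint of $G$. So the orbit gives $2Nm-O(1+n_Z)$ triples, where $n_Z$ is the number of its points near $Z$. If $G$ is near $Z$ then so is $G'$, and this happens for $O(1+n_Z)$ of the triples. Finally, there are $N^m/m+O(N^{m/2})$ orbits, and the sum of $n_Z$ over them is $O(\delta N^m)$.

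\step{Step 2. For all but negligibly many triples, $\pi=\Psi(v,G,G')$ is a root pattern and comes from exactly $2^s$ triples.} We may assume that $v_2\cdots v_m$ is rich and that $G$ is more than $10\delta$ away from $Z$.

Apply Lemma 3 to $\{\xi_2,\dots,\xi_m\}$. A word compatible with $\pi$ gives the letter $v_1$ to both neighbors of $\xi_1$, and hence to $1$ and $L-1$. By construction their successors $2$ and $L$ are then in the wrong order. So $\pi$ is forbidden.

The pattern $\pi'$ is realized with the word $v$, by taking the last point close to $\xi_1$ on the appropriate side.

The pattern $\pi''$ is compatible with $v_2\cdots v_mv_1$. Suppose that this pair is degenerate. Since $L$ is not an extreme index, there are $i\prec L\prec j$ with $z_i=z_j=\zeta$. The positions of $i$ and $j$ are images of $\xi_2$ under contractions that fix $\zeta$ and have ratio at most $1/N$. The gap $G'$ lies between these positions and within $2N\delta$ of $\xi_2$. Hence $|\xi_2-\zeta|\leq|\xi_2-\zeta|/N+2N\delta$. So $\xi_2$ is within $O(\delta)$ of $\zeta$, which leaves $O(1)$ choices for the first $k$ letters. The pair determines the triple, so these triples are negligible by Lemma 4(b).

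Finally, $\pi$ determines the cyclic pattern and the positions of $G$ and $G'$ in it. By Lemma 3, exactly $2^s$ words are compatible with this cyclic pattern, and we may assume that all are primitive. In each of them both endpoints of $G$ keep their letter. So each gives exactly one triple with image $\pi$.

\step{Step 3. All but negligibly many root patterns are values of $\Psi$.} Let $\pi$ be a root pattern. We may assume that all words compatible with $\tau$ are rich. Let $x_2,\dots,x_L$ realize $\pi''$ with the word $w_2\cdots w_{L-1}$, and let $\pi'$ be realized with the word $u_1\cdots u_{L-2}$. By Lemma 3, for $2\leq j\leq L-2$ we have $u_j=w_j$ except at turning points of $Y=\{x_2,\dots,x_{L-2}\}$.

Given $\pi''$, there are thus $O(1)$ choices for $u$, and $u$ determines the comparisons of $1$ with $2,\dots,L-2$. So $\pi''$ comes from $O(1)$ root patterns. By Lemma 4(a), we may assume that $x_2$ and $x_L$ are not both near $Z$.

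Suppose first that $x_2$ is within $10N\delta$ of $\{0,1\}$. We may then assume that $x_L$ is more than $20N\delta$ away from $Z$, so that $x_{L-1}$ is more than $20\delta$ away from the cuts. By Lemma 3, $u_2\cdots u_{L-2}w_{L-1}$ is compatible with $\pi''$. If $1$ and $L-1$ were adjacent among the sources, they would lie between the same two points of $Y$, both labeled $w_{L-1}$. Then $2$ and $L$ would lie between the images of these points, giving $|x_2-x_L|\leq2N\delta$, which is false. So another source separates $1$ from $L-1$. By transitivity, $u_1\cdots u_{L-2}w_{L-1}$ is compatible with $\pi$. This pair is degenerate, and its first $k$ letters belong to a fixed set of $O(k^s)$ words. Lemma 4(b) disposes of this case.

Suppose now that $x_2$ is more than $10N\delta$ away from $\{0,1\}$. Put $w_1=u_1$ and $x_1=g_{w_1}(x_2)$, which is more than $10\delta$ away from the ends of its lap. After a perturbation, $x_1,\dots,x_L$ realize a pattern $\rho$. By compatibility, $\rho$ and $\pi$ agree in comparing $1$ with the indices of $Y$ that are not turning points. They agree at the turning points by transitivity. So they can differ only in the comparisons of $1$ with $L-1$ and with $L$.

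If only the comparison with $L$ differs, then $w=w_1\cdots w_{L-1}$ is compatible with both patterns. By Lemma 1(a), $z_1$ lies in the interval $[\zeta^-,\zeta^+]$ belonging to $\pi''$. It is not an interior point, since $\pi$ is forbidden. Thus $z_1\in\{0,1\}$ or $z_1=z_j$ for some $j>1$. Then $w$ is not primitive, and this case is negligible.

If the comparison with $L-1$ differs, then $1$ and $L-1$ are adjacent among the sources. They and their neighbors lie in one lap. Merging them gives a cyclic pattern compatible with $v=w_1\cdots w_m$, which we may assume primitive. Let $G$ be the gap at $\xi_1$ on the side where $L-1$ lies in $\rho$. Compatibility of $\rho$ places $L$ in a gap $G'\subset S_\sigma(G)$. If some index separates $L$ from both $1$ and $L-1$, then $\pi=\Psi(v,G,G')$. Otherwise $|x_L-x_{L-1}|\leq2\delta$, so $x_{L-1}$ is within $O(\delta)$ of the fixed point of $g_{w_1}$. Then $x_2$ and $x_L$ are both near $Z$, which was excluded.

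\smallskip
The three steps give $2^{-s}\cdot2N^{L-1}$ root patterns, up to a negligible error. Take $\eta=\varepsilon/2$.\done

\head{Example 2.} The logistic and tent maps have $(1+o(1))2^{L-1}$ root patterns of length $L$. The known values for $L=7,8,9,10$ are $53,110,229,474$ \cite{EL,OEIS}, to be compared with $64,128,256,512$.\done

\section{Root patterns and one-sided shifts}

From now on all slopes are positive. Following \cite{Eli}, go through the sources of $\pi$ in increasing order and write down the ranks of their successors. Let $D(\pi)$ be one more than the number of descents of this \textit{successor list}. Then $\pi$ is compatible with exactly $\binom{N-D(\pi)+L-1}{L-1}$ words on $N$ letters when $D(\pi)\leq N$, and with none otherwise.

Put $E(\pi)=1$ if $L\prec L-1$ are the two least indices, or if $L-1\prec L$ are the two greatest. Put $E(\pi)=0$ otherwise. Elizalde \cite{Eli} proved that, for $L\geq2$, the pattern $\pi$ is allowed for the shift on $N$ symbols if and only if $D(\pi)+E(\pi)\leq N$. His enumeration can be written as
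\begin{equation}\label{Eli}
\sum_\pi t^{D(\pi)+E(\pi)}=(1-t)^L\sum_{j\geq1}W_j(L)t^j,
\end{equation}
where the sum on the left is over all patterns of length $L$, and
\[
W_j(L)=(j-2)j^{L-2}+\sum_{d=1}^{L-1}dM_j(d)\,j^{L-1-d}.
\]
Here $M_j(d)=\frac1d\sum_{c\mid d}\mu(c)j^{d/c}$, with $\mu$ the M\"obius function. It counts the \textit{Lyndon words} of length $d$ on $j$ letters, that is, the primitive words that are least among their rotations. By Lemma 1(b), $W_j(L)$ is the number of realized pairs on $j$ letters.

We need one more quantity. For a Lyndon word $\lambda=\lambda_1\cdots\lambda_m$, let $\varphi(\lambda)$ be the lexicographic rank of $\lambda_2\cdots\lambda_m\lambda_1$ among the $m$ rotations of $\lambda$. Let $\Phi_j(m)$ be the sum of $\varphi(\lambda)$ over the Lyndon words of length $m$ on $j$ letters.

\head{Proposition 3.} Let $L\geq4$, and write $M_j=M_j(L-2)$ and $\Phi_j=\Phi_j(L-2)$. The number $r_N(L)$ of root patterns of length $L$ of the one-sided shift on $N\geq2$ symbols is the coefficient of $t^N$ in
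\begin{equation}\label{main}
\begin{split}
&(1-t)^{L-2}\sum_{j\geq1}\bigl[(2Lj-6)M_j-2\Phi_j\bigr]t^j\\
&+t(1-t)^{L-4}\sum_{j\geq1}\Bigl[(1-t)^2W_j(L)-2L(1-t)\bigl(W_j(L-1)+M_j\bigr)\\
&\hspace{7cm}+L(L-3)W_j(L-2)\Bigr]t^j.
\end{split}
\end{equation}

\pf Let $\nu=D+eE$, where $e\in\{0,1\}$. The proposition concerns $e=1$. The case $e=0$ is an intermediate step and is also needed in Sect. 6. Put $m=L-2$, let $A_L=\sum_\pi t^{\nu(\pi)}$, and let
\[
R=\sum_N t^N\,\#\{\pi:\ \nu(\pi')\leq N,\ \nu(\pi'')\leq N,\ \nu(\pi)>N\}.
\]

\step{Step 1. Types.} For patterns of length at least $3$, deleting the first or last index lowers $\nu$ by $0$ or $1$. It cannot raise $\nu$: this is clear for $e=0$, and follows from Elizalde's criterion for $e=1$. For the other bound, note that inserting an entry in a list adds at most one descent. Also $E(\pi)\leq E(\pi'')$, and $E(\pi)=1$ implies $D(\pi)=D(\pi')$.

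Define the \textit{type} $abc$ of $\pi$ by
\[
a=\nu(\pi')-\nu(\tau),\qquad b=\nu(\pi'')-\nu(\tau),\qquad c=\nu(\pi)-\nu(\tau).
\]
The possible types are $000$, $101$, $011$, $112$, $001$ and $111$. A pattern of type $001$ contributes $t^{\nu(\tau)}$ to $R$, one of type $112$ contributes $t^{\nu(\tau)+1}$, and the others contribute nothing.

Give $\pi$ the \textit{weight} $-t^{\nu(\tau)}$ if its type is $001$, $t^{\nu(\tau)+1}$ if its type is $111$, and $0$ otherwise. Let $U$ be the total weight. Summing $t^{\nu(\pi)}-t^{\nu(\pi')}-t^{\nu(\pi'')}+t^{\nu(\tau)}$ over all $\pi$ and checking the six types gives
\begin{equation}\label{second}
(1-t)^2R=t\bigl[A_L-2LA_{L-1}+L(L-1)A_{L-2}\bigr]-(1-t)U.
\end{equation}

Suppose that $1$ and $L-1$ are not adjacent among the sources. Then their successors are inserted at different places in the successor list of $\tau$. Moreover $E(\pi)=E(\pi'')$ and $E(\pi')=E(\tau)$. Hence $c=a+b$ and the weight is $0$. So for each $\tau$ only $2L$ patterns matter. They are obtained by putting $1$ immediately on either side of $L-1$, and then putting $L$ in any of $L$ positions. Let $U_\tau$ be their total weight.

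\step{Step 2. The value of $U_\tau$ for $e=0$.} Close $\tau$ into a cycle by declaring $2$ to be the successor of $L-1$. In terms of ranks this gives a cyclic permutation $\gamma$ of $\{1,\dots,m\}$, together with the rank $y$ of $L-1$. The correspondence $\tau\leftrightarrow(\gamma,y)$ is a bijection. The successor list of $\tau$ is $\gamma(1),\dots,\gamma(m)$ with its $y$th entry deleted. Let $D_\gamma$ be one more than the number of descents of $\gamma$.

Put $\gamma(0)=0$ and $\gamma(m+1)=m+1$, and work on the circle $\mathbb R/(m+1)\mathbb Z$. Write $(u\to v)$ for the positively oriented open arc from $u$ to $v$. Inserting an entry between consecutive entries $u,v$ of a list adds no descent if it lies in $(u\to v)$, and adds one otherwise. For $0\leq i\leq m$, let $d_i$ be the length of $(\gamma(i)\to\gamma(i+1))$. Let $\chi_i=1$ if this arc contains the unit arc $(i,i+1)$, and $\chi_i=0$ otherwise.

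Write $u,p,v$ for $\gamma(y-1),\gamma(y),\gamma(y+1)$, and $q$ for the position of $L$. Suppose that $1\prec L-1$, so that the successor list of $\pi$ contains $u,p,q,v$ in this order. Each unit arc offers one position for $q$, except $(y-1,y)$, which contains the index $1$ and offers two. So $d_{y-1}+\chi_{y-1}$ of the $L$ positions lie in $(u\to p)$.

If $p\in(u\to v)$, then $D_\gamma=D(\tau)$, and the type is $001$ exactly when $q\in(u\to p)$. If $p\notin(u\to v)$, then $D_\gamma=D(\tau)+1$, and the type is $111$ exactly when $q\notin(u\to p)$. The order $L-1\prec1$ is treated in the same way, with $(p\to v)$ in place of $(u\to p)$. This proves the case $e=0$ of
\begin{equation}\label{local}
U_\tau=t^{D_\gamma}\Bigl[2L\bigl(D_\gamma-\nu(\tau)\bigr)-d_{y-1}-\chi_{y-1}-d_y-\chi_y+2e\,\mathbf 1_{y\in\{1,m\}}\Bigr].
\end{equation}

\step{Step 3. Formula (\ref{local}) for $e=1$.} If $1<y<m$, then $E$ vanishes on $\tau,\pi',\pi''$ and $\pi$, and nothing changes. By symmetry it remains to treat $y=1$. In that case $E(\pi')=0$. Further, $E(\pi'')=1$ exactly when $L\prec L-1$, and $E(\pi)=1$ exactly when $L\prec L-1\prec1$. Finally, $E(\tau)=1$ exactly when $v=1$.

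Suppose that $v\neq1$. Only the three patterns with $L\prec L-1$ change type. The one with $L\prec L-1\prec1$ has $b$ and $c$ both raised by one, and keeps weight $0$. The two with $1\prec L-1$ pass either from $001$ to $011$ or from $101$ to $111$. Each of them gains $t^{D_\gamma}$, as (\ref{local}) requires.

Suppose that $v=1$. Then $\nu(\tau)=\nu(\pi')=\nu(\pi'')=D_\gamma$, so every type is $000$ or $001$. For $1\prec L-1$, the type is $001$ when $1<q<p$, which gives $p-1$ patterns. For $L-1\prec1$, it is $001$ when $q>p$ or $q<1$, which gives $m+2-p$ patterns. So $U_\tau=-(m+1)t^{D_\gamma}$. This agrees with (\ref{local}), because $d_0=p$, $d_1=m+2-p$, $\chi_0=1$ and $\chi_1=0$.

\step{Step 4. Summation.} Lift $\gamma(0),\dots,\gamma(m+1)$ to an increasing sequence $\tilde\gamma$ with $\tilde\gamma(0)=0$ and increments $d_i$. It ends at $(m+1)D_\gamma$, so $\sum d_i=(m+1)D_\gamma$.

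The numbers $h_i=\tilde\gamma(i)-i$ are nondecreasing, from $0$ to $(m+1)(D_\gamma-1)$. For $1\leq i\leq m$ they are not multiples of $m+1$, since $\gamma$ has no fixed point. Also, $\chi_i$ is the number of multiples of $m+1$ in $[h_i,h_{i+1}]$. Hence $\sum\chi_i=D_\gamma$ and $\chi_0=\chi_m=1$. It follows that
\[
\sum_{y=1}^m(d_{y-1}+\chi_{y-1}+d_y+\chi_y)=2LD_\gamma-2-\gamma(1)-\bigl(m+1-\gamma(m)\bigr).
\]

Put $K=\sum_\gamma t^{D_\gamma}$ and $F=\sum_\gamma\gamma(1)t^{D_\gamma}$. Conjugation by $i\mapsto m+1-i$ preserves $D_\gamma$ and exchanges $\gamma(1)$ with $m+1-\gamma(m)$. Since $D_\gamma-\nu(\tau)\in\{0,1\}$, we also have
\[
\sum_{\gamma,y}t^{D_\gamma}\bigl(D_\gamma-\nu(\tau)\bigr)=\frac{t(A_m-mK)}{1-t}.
\]
Summing (\ref{local}) and substituting in (\ref{second}) now gives
\begin{equation}\label{poly}
\begin{split}
(1-t)^2R={}&t\bigl[A_L-2LA_{L-1}+L(L-3)A_{L-2}+2LmK\bigr]\\
&+(1-t)\Bigl[2Lt\frac{dK}{dt}-(2+4e)K-2F\Bigr].
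\end{split}
\end{equation}

\step{Step 5. Lyndon words.} We use the correspondence of Gessel and Reutenauer \cite{GR}. Label $1,\dots,m$ with letters from an alphabet of size $j$, weakly increasingly, and strictly at the descents of $\gamma$. There are $\binom{j-D_\gamma+m}{m}$ such labelings. Reading the letters along the cycle, starting at $1$, is a bijection from labeled cycles to Lyndon words $\lambda$, and $\gamma(1)=\varphi(\lambda)$. Hence
\[
K=(1-t)^{m+1}\sum_jM_jt^j,\qquad F=(1-t)^{m+1}\sum_j\Phi_jt^j.
\]
Substituting these and (\ref{Eli}) in (\ref{poly}), with $e=1$, gives (\ref{main}).\done

\head{Example 3.} On two symbols the formula reduces to
\[
r_2(L)=(4L-6)M_2(L-2)-2\Phi_2(L-2).
\]
The Lyndon words $0001$, $0011$, $0111$ have $\varphi=2,2,4$, so $r_2(6)=18\cdot3-2\cdot8=38$. The first values of $r_N(L)$ are as follows. The diagonal agrees with the six shortest patterns of \cite{Eli}.
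\[
\begin{array}{c|rrrr}
&N=2&N=3&N=4&N=5\\ \hline
L=4&6&0&0&0\\
L=5&18&6&0&0\\
L=6&38&126&6&0\\
L=7&96&752&396&6
\end{array}
\]

\head{Corollary 1.} For fixed $N\geq2$,
\[
r_N(L)=2N^{L-1}+2(N-4)\frac{N^{L-2}}{L}+O(N^LL^{-3/2}).
\]

\pf Put $m=L-2$. By (\ref{main}),
\[
r_N(L)=(2LN-6)M_N(m)-2\Phi_N(m)+O\bigl(L^{N+2}(N-1)^L\bigr).
\]
Since $M_N(m)=N^m/m+O(N^{m/2})$, it suffices to prove that
\[
\Phi_N(m)=M_N(m)+M_N(m+1)+O(N^mm^{-3/2}).
\]

The difference $\Phi_N(m)-M_N(m)$ counts the primitive words $v$ of length $m$ such that $av^\infty$ is smaller than every shift of $v^\infty$, where $a$ is the least letter of $v$. At the cost of $O(N^{m/2}+(N-1)^m)$ words, we may take $a=0$ and drop primitivity. The condition holds whenever $0v$ is a Lyndon word. This accounts for $M_N(m+1)-M_{N-1}(m+1)$ words.

Suppose that the condition holds and $0v$ is not Lyndon. No suffix of $0v$ is smaller than the prefix of the same length. So $0v$ is a prefix of $\lambda^\infty$ for a Lyndon word $\lambda$ of length $m+1-c$, with $c\geq1$ \cite{Duv}. In particular its first $c$ letters equal its last $c$ letters. The word $v$ does not end in $0$, since otherwise $0v^\infty$ would be a shift of $v^\infty$. Hence $0v$ does not begin with $0^c$, and by minimality $v$ has no factor $0^c$.

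Put $c_0=\lfloor\frac12\log_Nm\rfloor$. The values $c\leq c_0$ contribute at most $N^m(1-N^{-c_0})^{\lfloor m/c_0\rfloor}$ words. The values $c>c_0$ contribute at most $\sum_{d\leq m-c_0}M_N(d)$ words. Both quantities are $O(N^mm^{-3/2})$.\done

\section{Root patterns and two-sided shifts}

As in \cite{AEK}, two bisequences in $\Omega^{\mathbb Z}$ are compared lexicographically by their right halves $\omega_0\omega_1\cdots$. If these are equal, they are compared by their left halves $\omega_{-1}\omega_{-2}\cdots$. The proof of \cite[Proposition 6]{AEK} passes to the right halves. This misses the orbits on which the second rule is used, and those orbits do give new patterns.

\head{Proposition 4.} A pattern $\pi$ is allowed for the two-sided shift on $N\geq2$ symbols if and only if $D(\pi)\leq N$. For $L\geq4$, the number of root patterns of length $L$ is the coefficient of $t^N$ in (\ref{main}), after replacing $2Lj-6$ by $2Lj-2$ and each $W_j(n)$ by $W_j(n)+2j^{n-2}$. For fixed $N$ it equals
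\[
2N^{L-1}+2(N-2)\frac{N^{L-2}}{L}+O(N^LL^{-3/2}).
\]

\pf The letter $\omega_0$ is a nondecreasing function of $\omega$, and the shift is increasing on each set $\{\omega_0=a\}$. So an allowed pattern has a compatible word, and $D(\pi)\leq N$.

For the converse, we first describe the degenerate pairs. With positive slopes, indices with equal $z_i$ lie on the same side of $L$, by the proof of Lemma 1(c). So a degenerate pair has $\zeta\in\{0,1\}$. Either $w_{L-1}=0$ and $L$ is the least index, or $w_{L-1}=N-1$ and $L$ is the greatest.

Given any $w$ ending in $0$, take the bisequence with right half $w0^\infty$ and left half $1^\infty$. Its first $L$ shifts are distinct, and the last is the least. Indeed, each earlier shift has either a larger right half, or right half $0^\infty$ and a left half beginning with fewer zeros. By Lemma 1(a), this orbit realizes the unique pattern compatible with $w$ in which $L$ is least. Words ending in $N-1$ are symmetric. Thus every degenerate pair is realized by the two-sided shift. Every other compatible pair is realized by a one-sided sequence, with any left half. This proves the criterion.

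The same argument shows that there are exactly $2j^{L-2}$ degenerate pairs on $j\geq2$ letters. So there are $W_j(L)+2j^{L-2}$ compatible pairs, and this count is also correct for $j=1$. Hence
\[
\sum_\pi t^{D(\pi)}=(1-t)^L\sum_{j\geq1}\bigl(W_j(L)+2j^{L-2}\bigr)t^j.
\]
The exact formula follows from (\ref{poly}) with $e=0$, and the estimate follows as in Corollary 1.\done

\head{Example 4.} The pattern $4\prec3\prec1\prec2$ has $D=2$ and $E=1$, so it is forbidden for the one-sided binary shift. The two-sided binary shift realizes it at the bisequence with left half $1^\infty$ and right half $010^\infty$. The two-sided binary shift has four root patterns of length $4$, whereas the one-sided shift has six.\done

\begin{thebibliography}{99}
\bibitem{Ami} J.M. Amig\'o, The ordinal structure of the signed shift transformations, Internat. J. Bifur. Chaos 19 (2009), 3311--3327.
\bibitem{AEK} J.M. Amig\'o, S. Elizalde and M.B. Kennel, Forbidden patterns and shift systems, J. Combin. Theory Ser. A 115 (2008), 485--504.
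\bibitem{Arc} K. Archer, Characterization of the allowed patterns of signed shifts, arXiv:1506.03464.
\bibitem{AE} K. Archer and S. Elizalde, Cyclic permutations realized by signed shifts, arXiv:1304.7790.
\bibitem{BKP} C. Bandt, G. Keller and B. Pompe, Entropy of interval maps via permutations, Nonlinearity 15 (2002), 1595--1602.
\bibitem{Buz} J. Buzzi, Subshifts of quasi-finite type, Invent. Math. 159 (2005), 369--406. Numbering as in arXiv:math/0305164.
\bibitem{Duv} J.-P. Duval, Factorizing words over an ordered alphabet, J. Algorithms 4 (1983), 363--381.
\bibitem{Eli} S. Elizalde, The number of permutations realized by a shift, SIAM J. Discrete Math. 23 (2009), 765--786.
\bibitem{EL} S. Elizalde and Y. Liu, On basic forbidden patterns of functions, Discrete Appl. Math. 159 (2011), 1207--1216.
\bibitem{EM} S. Elizalde and K. Moore, Characterizations and enumerations of patterns of signed shifts, arXiv:1711.05213.
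\bibitem{GR} I.M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, J. Combin. Theory Ser. A 64 (1993), 189--215.
\bibitem{Hof} F. Hofbauer, On intrinsic ergodicity of piecewise monotonic transformations with positive entropy II, Israel J. Math. 38 (1981), 107--115.
\bibitem{Kat} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, Publ. Math. IH\'ES 51 (1980), 137--173.
\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, sequence A193316.
\end{thebibliography}

\end{document}
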